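# Subexponential-cost linear optical quantum computing with single-photon sources of any efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loss limits the size of every photonic quantum computation. The known loss-tolerant architectures need more than half of the photons to be detected, and below that level postselection runs a circuit of $T$ gates at a cost exponential in $T$. Here we prove that single-photon sources and click detectors of any nonzero efficiency, with ideal passive optics and feed-forward, run every such circuit exactly at cost $\exp[O(\sqrt T)]$. The main step is a recursive method for heralding one photon that carries $q$ separately entangled qubits, at cost $2^{O(q)}$ and with an efficiency independent of $q$. A superpolynomial quantum speedup therefore has no efficiency threshold, provided that simulating general circuits takes exponential classical time. We also prove that, for efficiencies below 1/2, the exponent $\sqrt T$ is optimal for delivering the output state of a circuit.

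---

Sampling the output of a large interferometer is a leading route to quantum computational advantage [1]. Its weak point is loss. At any fixed loss rate, Haar-random boson sampling has recently been shown to admit polynomial-time classical simulation [2].

Feed-forward makes linear optics universal [3] and allows loss to be corrected. Write $\eta=\eta_S\eta_D$ for the product of the source and detector efficiencies. With otherwise ideal optics, the scheme of Varnava, Browne, and Rudolph has polynomial cost when $\eta>2/3$ [4]. Architectures supplied with large entangled states approach $\eta=1/2$ [5], where the quantum capacity of the loss channel vanishes [6]. Below that point, the only general method we know of is to repeat the computation until no photon is lost. Its worst-case cost, like that of classical simulation, is exponential in the number of gates.

These thresholds have guided the development of sources. Ding *et al.* reached $\eta_S=0.712(18)$ with a quantum dot in an open microcavity [7]. With their detector included, however, the measured product is $\eta=0.5652(7)$, which is below 2/3.

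Fewer photons need to survive if each carries more qubits. A photon in $2^q$ modes holds $q$ qubits, on which an interferometer can apply any unitary [8]. Yoran and Reznik used teleportation inside linked two-qubit photons to compute deterministically [9], and high-dimensional cluster states reduce photon numbers in a related way [10]. The difficulty is to entangle such photons. Standard heralded schemes succeed with a probability exponentially small in the dimension $2^q$, even without loss [11].

In this Letter, we remove that difficulty and obtain two results. First, for every $\eta>0$, any circuit of $T$ one- and two-qubit gates can be sampled exactly at an expected cost

$$
N\le B_\eta\exp\!\big[c\,\eta^{-2}\ln(4/\eta)\,\sqrt T\,\big]. \tag{1}
$$

Here $c$ is an absolute constant and $B_\eta$ depends only on $\eta$. Second, suppose that $n$ qubits are encoded in at most $N$ photons and $N$ modes, and sent through a transmission $\eta<1/2$. For every decoder, the product $F$ of success probability and entanglement fidelity obeys

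$$
F\le 2^{-(n-1)\theta/2},\qquad 
\theta=\min\Big\{1,\frac{\ln[(1-\eta)/\eta]}{\ln(6N^2)}\Big\}. \tag{2}
$$

We work in the model of Ref. [4], with click detectors. Each pulse delivers $(1-\eta_S)|0\rangle\langle0|+\eta_S|1\rangle\langle1|$ in the same wave packet; impure sources are treated at the end. The detectors have no dark counts. Passive optics and storage are lossless and may be controlled by earlier clicks. The cost counts pulses, modes, two-mode elements, and detections. Explicit switching networks and classical control raise it at most polynomially, which changes only the constants in Eq. (1).

Uniform loss commutes with passive optics and leaves the vacuum unchanged. A loss common to all inputs can therefore be moved, step by step, through an adaptive protocol to its detectors and outputs [4,12]. We thus begin with perfect single photons and detectors of efficiency $\eta$.

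To obtain a first entangled resource, we use the photon-subtraction pattern of Ref. [13]. Let $u_j,w_j$ be the two rails of qubit $j$, with $j$ taken modulo 3. Six photons and three balanced beam splitters give

$$
|\chi\rangle=\prod_{j=1}^3\tfrac12\big(u_j^{\dagger2}-w_j^{\dagger2}\big)|\mathrm{vac}\rangle .
$$

Define the orthonormal modes $h_j=(u_j-w_{j+1})/\sqrt2$. In the expansion of $h_1h_2h_3$, every term containing both kinds of rail has a factor $u_jw_j$, which annihilates $|\chi\rangle$. Hence

$$
h_1h_2h_3|\chi\rangle=\tfrac12|\mathrm{GHZ}\rangle,\qquad |\mathrm{GHZ}\rangle=\frac{|000\rangle+|111\rangle}{\sqrt2}. \tag{3}
$$

This subtraction can be done exactly with lossy click detectors. Tap all six rails with reflectivity 1/2, form the modes $\tilde h_j$ from the tapped light, and spread each $\tilde h_j$ evenly over six detectors. If $\ell$ of the six click, accept with probability $g(\ell)/g(6)$, where $g(\ell)=\sum_{i=0}^{\ell-1}6/(6-i)$.

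When $\ell<6$ detectors have fired, one more photon fires a new one with probability $\eta(6-\ell)/6$, so it raises the mean of $g$ by exactly $\eta$. There are at most six photons, so each acceptance probability is proportional to the photon number in $\tilde h_j$. Joint acceptance therefore has a measurement operator proportional to $\prod_j\tilde h_j^\dagger\tilde h_j$. Since the second input of each tap is empty, $\tilde h_j$ after the taps acts as $h_j/\sqrt2$ before them. By Eq. (3), we herald with probability $\Theta(\eta^3)$ a GHZ state followed by uniform transmission 1/2.

We attenuate all other single photons by 1/2 as well, and move this loss to the later detectors. From now on we have perfect single photons, perfect GHZ states, and detectors of efficiency $\nu$. We set

$$
\nu=\eta/2,\qquad p=\nu^2/4 .
$$

Measuring one GHZ qubit in the $X$ basis gives a Bell pair $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$.

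Two dual-rail qubits are *fused* [14] by interfering them and accepting only the coincidence patterns of the singlet. After a fixed Pauli rotation, success has the measurement operator $\nu^2|\Phi\rangle\langle\Phi|$. Fusing a qubit with half of a Bell pair teleports it with probability $p$. Fusing it with a GHZ state implements $|x\rangle\mapsto|xx\rangle$, also with probability $p$. Copying two qubits in this way, applying a Hadamard gate to one copy, and fusing the copies gives a controlled-$Z$ gate with probability $p^3$ [15]. Every fixed circuit can thus be heralded exactly at finite cost.

To avoid paying a constant factor for each gate, we use the state

$$
|R_s\rangle=2^{-s/2}\sum_{x\in\{0,1\}^s}a_x^\dagger|\mathrm{vac}\rangle\otimes|x_1\rangle\cdots|x_s\rangle , \tag{4}
$$

which we call an *$s$-node*. The photon in the modes $a_x$ is its *register*, and the $s$ dual-rail photons are its *legs*. As a state of qubits, $|R_s\rangle$ is a product of $s$ Bell pairs. Any unitary on the register takes $O(4^s)$ elements [8]. Detecting all its modes reads all $s$ qubits with probability $\nu$, whatever their state.

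Fusing legs of two nodes succeeds with probability $p$ and creates a *link*, that is, a Bell pair between the registers. Fusing a leg with a photon in $|0\rangle$ initializes a register qubit with the same probability. Because Eq. (4) is a product of Bell pairs, a failed fusion spoils only the register qubits paired with the legs that were used. We ignore those qubits and try again with other legs.

Fix an integer $k\ge1$ with $s\ge16k/p$. We call data *stored* if they occupy registers that each hold at most $k$ data qubits and still have at least $s/2$ unused legs. Consider a circuit of $G$ gates whose inputs are stored data or $|0\rangle$ ancillas. Each output is either measured or assigned to a fresh output node, with at most $k$ outputs per node. We claim that $\lceil G/k\rceil$ further fresh nodes execute this circuit exactly and leave its outputs stored. The heralded success probability is independent of the data and satisfies

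$$
P_{\rm succ}\ge(\nu/2)^L, \tag{5}
$$

where $L$ counts all nodes involved.

To prove the claim, cut the gate list into groups of at most $k$ consecutive gates and give each group a node. Each passage of a wire from one node to another needs a link. A group touches at most $2k$ wires, so no node needs more than $4k$ links and initializations. Try each of these until it succeeds, and abort if any node would use more than $s/2$ legs.

The numbers of trials are independent geometric variables of mean $1/p$. By Markov's inequality, each node stays within its allowance with probability at least 1/2. These events are all decreasing in the trial numbers. Decreasing events of independent variables are positively correlated (Harris's inequality [16]), so all of them hold with probability at least $2^{-L}$.

Now process the input nodes, and then the gate nodes in order. In each register, undo the Pauli errors known from earlier readouts and apply the gates of the group. Then rotate each outgoing qubit and its link partner from the Bell basis to the computational basis, and detect the photon. A single click performs all the teleportations and output measurements of that node. The output nodes need only Pauli corrections. At most $L$ clicks are required, each with probability $\nu$, which proves Eq. (5).

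It remains to prepare the nodes. We show that the expected cost $C(q)$ of a $q$-node is $2^{O(q)}$, by using nodes of half the size to compute the position of a photon coherently. The ingredients are quantum scissors [17], binary encoding of a photon's position [18], and the nested doubling of quantum repeaters [19].

Spread one photon evenly over $K$ modes. To *probe* one of these modes, $a$, take a Bell pair $(d^\dagger f_0^\dagger+o^\dagger f_1^\dagger)|\mathrm{vac}\rangle/\sqrt2$, whose second qubit $f$ we call the *flag*. Mix $a$ with $d$ on a balanced beam splitter, demand a click in $(a+d)/\sqrt2$, discard the other output, and let $o$ replace $a$. A click arises from either one or two photons at the beam splitter. These two cases give the Kraus operators

$$
M_1=\frac{\sqrt\nu}{2}\Big(|0\rangle|0\rangle_f\langle0|+|1\rangle|1\rangle_f\langle1|\Big),\qquad
M_2=\frac{\sqrt{\nu(2-\nu)}}{2}\,|0\rangle|0\rangle_f\langle1| , \tag{6}
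$$

where unlabelled states denote the occupation of the mode. Thus $M_1$ copies the occupation to the flag. The error $M_2$ removes the photon and leaves every flag at zero. After a successful probe, we store the flag by fusing it with a leg of a fresh $s$-node.

A *block of level $j$* consists of $2^j$ probed modes $a_x$, with $x\in\{0,1\}^j$, together with a stored flag and a stored $j$-qubit address. In the absence of $M_2$, the operation that produced it is required to be proportional to the isometry

$$
V_j:\quad |\mathrm{vac}\rangle\mapsto|\mathrm{vac}\rangle|0\rangle_f|0^j\rangle,\qquad
a_x^\dagger|\mathrm{vac}\rangle\mapsto a_x^\dagger|\mathrm{vac}\rangle|1\rangle_f|x\rangle . \tag{7}
$$

A probed mode with its stored flag is a block of level 0.

To merge two blocks of level $j$, with data $(f,x)$ and $(f',x')$, apply CNOT gates from $f'$ to $f$ and bitwise from $x'$ to $x$. Take $f\oplus f'$ as the new flag and $(f',x\oplus x')$ as the new address. Prefix the mode labels of the two blocks by 0 and 1, respectively. At most one block contains the photon, so the new flag and address are correct.

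Next, measure the leftover qubits $x'$ in the $X$ basis. Outcome $m$ multiplies each term by $2^{-j/2}(-1)^{m\cdot x'}$. Since $x'=0$ unless the photon is in the second block, phase shifters on that block's modes remove the sign. The result is $V_{j+1}$. The merge uses $2j+1$ gates, and in an $M_2$ branch the flag remains zero.

The essential point is that a merge succeeds with a probability bounded below independently of $q$. For $q\ge32/p$, choose

$$
s=\lceil q/2\rceil,\qquad k=\lfloor ps/16\rfloor\ge pq/64 .
$$

Up to level $q$, a block has at most $2q$ data qubits and a merge has at most $2q$ gates. The two input blocks, the gates, and the output block therefore each take at most $\lceil2q/k\rceil\le129/p$ nodes. By Eq. (5), every merge succeeds with probability at least

$$
\beta=(\nu/2)^{516/p}. \tag{8}
$$

Probing an empty mode and storing its flag succeeds with probability $\nu p/4\ge\beta$.

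One round of node preparation proceeds as follows. To make a block of level 0, probe unused modes until one succeeds. To make a block of level $j+1$, make two of level $j$ and merge them; on failure, discard both and start that block again. Abort if the $K$ modes run out.

Once a block of level $q$ is complete, read its storage registers. In this readout, measure the flag and Bell-measure each address qubit with an unused register qubit, which teleports it to the corresponding leg. All these registers click with probability at least $\beta$. Accept if the flag is 1. This excludes every $M_2$ branch and every term with the photon outside the block. By Eq. (7), after Pauli corrections on the legs, the accepted state is exactly $|R_q\rangle$.

To bound the acceptance probability, first imagine the round with all input modes empty and unlimited in number. A block of level 0 consumes at most $1/\beta$ modes on average, and each further level multiplies the mean by at most $2/\beta$. Set $K=\lceil(2/\beta)^{q+1}\rceil$. By Markov's inequality, the empty round completes and reads a block of level $q$ with probability at least $\beta/2$.

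Now fix a record $\omega$ of all outcomes of such a completed round, apart from the value of the final flag. Let $P_0(\omega)$ be its probability for empty input. Discarded pieces never interact with the completed block, so the operation conditioned on $\omega$ factorizes between the $2^q$ modes of that block and all other modes.

For the actual input, flag 1 selects the component with the photon inside the block, which has squared norm $2^q/K$. On this component all other modes are empty, and the isometry (7) gives the block the same weight as for empty input. The probability of $\omega$ with flag 1 is therefore $P_0(\omega)\,2^q/K$. Summing over $\omega$, a round succeeds with probability at least $\beta2^{q-1}/K$.

A round contains at most $K$ probes and $K$ merges. Each uses $O(1/p)$ half-size nodes and $O(4^q/p)$ elements, and each probe also uses a Bell pair of cost $O(\eta^{-4})$. Since $\ln K=O[q\ln(1/\beta)]$, repeating rounds until one succeeds gives

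$$
C(q)\le e^{Aq}\,C(\lceil q/2\rceil),\qquad A=O\big[p^{-1}\ln(2/\nu)\big]. \tag{9}
$$

For $q<32/p$, we run the same procedure with the flags and addresses kept as dual-rail photons, using the heralded controlled-$Z$ gate. The cost is then at most a constant $C_\eta$. Because $\lceil q/2\rceil\le2q/3$ for $q\ge2$, the exponents in Eq. (9) are bounded by a geometric series, and

$$
C(q)\le C_\eta\,e^{3Aq}. \tag{10}
$$

With nodes available at this cost, we can run a circuit of $T$ gates. Take $k=\lceil p\sqrt T\rceil$. The circuit then needs $L=\lceil T/k\rceil\le\sqrt T/p+1$ nodes of size $s=\lceil16k/p\rceil\le16\sqrt T+17/p$. By Eq. (5), repeating until success costs

$$
N=O\big\{(2/\nu)^L\,L\,[C(s)+4^s]\big\}.
$$

Inserting Eq. (10), $\nu=\eta/2$, and $p=\eta^2/16$ proves Eq. (1). No approximation has been made, and success is independent of the data, so the samples are exact.

At fixed $\eta$, a device of cost $N$ thus runs circuits of $\Omega(\log^2N)$ gates. Suppose that such devices could be simulated classically within a small fixed total variation distance $\varepsilon$ in time $N^{o(\log N)}$. Stopping our protocol at $1/\varepsilon$ times its mean cost, we could then sample every $T$-gate circuit within $2\varepsilon$ in classical time $2^{o(T)}$. No such algorithm is known, and its absence is a common but unproved assumption; see Ref. [20] for fine-grained complexity evidence. Under this assumption, the polynomial-time simulations of Ref. [2] cannot extend to feed-forward at any fixed transmission.

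The exponent can also be made independent of the number of Clifford gates. A circuit of Clifford gates and $t$ $\pi/8$ gates reduces, by polynomial classical processing, to adaptive single-qubit measurements on a graph state of $t$ qubits [21]. Split its edges into $2^{\lceil\log_2t\rceil}$ sets of at most $t$ edges. The graph state of each set can be prepared and stored with at most $2t$ gates.

Two such states have amplitudes proportional to $(-1)^{Q(x)}$ and $(-1)^{Q'(x)}$, with $Q$ and $Q'$ quadratic. Apply $t$ CNOT gates from the first to the second, and measure the second with outcome $m$. This leaves $(-1)^{Q(x)+Q'(x\oplus m)}$, which is the graph state of the combined edges up to known $Z$ gates.

We combine the sets in a binary tree, rebuilding the two inputs of any failed step. By Eq. (5), each of the $\lceil\log_2t\rceil$ levels multiplies the cost by $e^{O(t/k+1)}$. The final readout costs one more such factor if the qubits are stored in their order of measurement, because adaptive measurements within a register amount to one orthonormal basis. Choosing $k=\lceil\sqrt{t\log t}\,\rceil$ gives an optical cost $\exp[O(\sqrt{t\log t}\,)]$ at every fixed $\eta>0$.

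To establish the optimality of $\sqrt T$, we now prove Eq. (2). Strong converses for erasure and loss channels were recently derived from the monogamy of decoding tests [22], and we use the same principle. Here, however, the number of modes far exceeds the number of qubits, so we need a bound that depends on it only logarithmically.

Let $R$ be a reference system of dimension $D=2^n$, in any joint state with the input light. By linearity, this state may be taken pure. Let $b_i$ and $e_i$ be the transmitted and lost modes, and let $|\Psi\rangle$ be the total state after the loss. It is annihilated by every $v_i=\sqrt{1-\eta}\,b_i-\sqrt\eta\,e_i$.

Write the decoder as a contraction $W$ from the $b$ modes to an output $R'$ and an auxiliary system. We may take $W$ to vanish on states with more than $N$ photons. Let $\Pi$ project onto the maximally entangled state of $RR'$, and put $P=W^\dagger\Pi W$, so that $F=\langle\Psi|P|\Psi\rangle$. With $\hat n=\sum_iv_i^\dagger v_i$, define

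$$
H(z)=\langle\Psi|P\,z^{\hat n}P|\Psi\rangle . \tag{11}
$$

This is a polynomial, and $|H(z)|\le1$ for $|z|\le1$. At $z=0$, the operator $z^{\hat n}$ projects onto a subspace containing $|\Psi\rangle$, so $H(0)\ge F^2$.

Put $r=\eta/(1-\eta)<1$ and $\Gamma=(-r)^{\hat n}$. The operator $\Gamma$ is the second quantization of a contraction on each pair $(b_i,e_i)$, whose amplitude from $b_i$ to $b_i$ is $\eta-(1-\eta)r=0$. It is therefore the vacuum matrix element, over extra modes, of a passive unitary $U$ for which the modes $U^\dagger b_iU$ are orthogonal to all the $b_j$. For any bounded maps $X_1,\dots,X_4$ between the same spaces as $W$, it follows that

$$
\big\|X_1^\dagger\Pi X_2\,\Gamma\,X_3^\dagger\Pi X_4\big\|\le D^{-1}\prod_{l=1}^4\|X_l\| . \tag{12}
$$

Indeed, $U^\dagger X_1^\dagger\Pi X_2U$ and $X_3^\dagger\Pi X_4$ act on disjoint sets of modes and share only $R$. In their product, the maps $X_l$ can be commuted to the outside. What remains is $\Pi_{RR''}\Pi_{RR'}$ for two distinct outputs $R'$ and $R''$, and this operator has norm $1/D$.

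The derivatives of $H$ at $-r$ are

$$
H^{(j)}(-r)=\sum_{i_1,\dots,i_j}\langle\Psi|P\,v_{i_1}^\dagger\cdots v_{i_j}^\dagger\,\Gamma\,v_{i_j}\cdots v_{i_1}P|\Psi\rangle .
$$

Expand each $v_i$ in $b_i$ and $e_i$. The $e$ operators commute with $P$ and act on $|\Psi\rangle$ or its adjoint. The $b$ operators are absorbed into $X_2$ and $X_3$ in Eq. (12). Each of the $2j$ operators contributes at most $\sqrt N$, because $|\Psi\rangle$ and the range of $W^\dagger$ contain at most $N$ photons. There are at most $N^j$ index choices, and the absolute values of the expansion coefficients sum to $(\sqrt\eta+\sqrt{1-\eta})^{2j}\le2^j$. Hence $|H^{(j)}(-r)|\le(2N^2)^j/D$, and Taylor's formula gives

$$
|H(z)|\le D^{-1}e^{2N^2|z+r|}. \tag{13}
$$

The substitution $z=(\zeta-r)/(1-r\zeta)$ maps the unit disk onto itself, sends $\zeta=r$ to $z=0$, and satisfies $|z+r|\le2|\zeta|$ on the disk. For $|\zeta|\le\delta=1/(6N^2)$, Eq. (13) gives $|H|\le e^{2/3}/D<2/D$. If $r\le\delta$, this bounds $H(0)$ directly. Otherwise, Hadamard's three-circle theorem for the radii $\delta<r<1$ gives $H(0)\le(2/D)^{\ln r/\ln\delta}$. Together with $F^2\le H(0)$, this proves Eq. (2).

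Consider now the task of delivering the output state of a $T$-gate circuit to two receivers, each of whom is assigned some of the qubits. They know the classical record and collect light with efficiency $\eta_D$. They may apply arbitrary quantum operations, but may not communicate. Let $N$ bound the cost of one run, and let $F$ be the probability that both receivers succeed and their outputs pass a test for the ideal state.

Our protocol can store the output in $O(\sqrt T)$ registers, each of which arrives with probability $\nu$. Stopping it at twice its mean cost gives $N/F=\exp[O(\sqrt T)]$.

Conversely, take the circuit that shares $T$ Bell pairs between the receivers, and any protocol in our model. Move the source loss to the detectors and receivers, condition on the record, and regard the first receiver's output as $R$. Equation (2) then applies with $n=T$, so $\ln(N/F)\ge\ln N+\Omega(T/\ln N)=\Omega(\sqrt T)$. For every fixed $0<\eta<1/2$, the optimal worst-case cost per successful delivery is therefore

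$$
N/F=\exp\big[\Theta(\sqrt T)\big]. \tag{14}
$$

Real sources also have imperfect purity and indistinguishability; Ref. [7] reports $g^{(2)}(0)=0.0205(6)$ and an indistinguishability of 0.9856(13). Since Eq. (1) holds for every $\eta>0$, efficiency can be traded for both. Suppose that an ideal passive filter selects one wave-packet mode, and that the filtered pulses are independent, identical, and have a finite maximum photon number $\mu\ge1$. Split each pulse evenly into $\mu$ arms and demand clicks in $\mu-1$ of them. The last arm then holds at most one photon, and holds one with nonzero probability. A random phase of 0 or $\pi$ removes its coherence with the vacuum. This is the source assumed above, so Eq. (1) applies with a new constant $\eta>0$.

In conclusion, lossy single photons and lossy click detectors run any $T$-gate circuit exactly at cost $\exp[O(\sqrt T)]$, however small their efficiency. Below $\eta=1/2$, this scaling is optimal for delivering quantum outputs. Our lower bound does not cover computations with purely classical output, for which polynomial cost below 1/2 remains open. The results are theoretical and asymptotic: the constants are far too large for an experiment, and the optics between sources and detectors is assumed ideal. Within that model, and assuming that general circuits are exponentially hard to simulate, every nonzero efficiency suffices for a superpolynomial quantum speedup.

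---

[1] S. Aaronson and A. Arkhipov, Theory Comput. **9**, 143 (2013); H.-S. Zhong *et al.*, Science **370**, 1460 (2020).

[2] B. Go and H. Jeong, arXiv:2610.27065; Y. Lim, arXiv:2611.01434.

[3] E. Knill, R. Laflamme, and G. J. Milburn, Nature **409**, 46 (2001).

[4] M. Varnava, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. **100**, 060502 (2008).

[5] S. Bartolucci *et al.*, arXiv:2506.11975.

[6] C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, Phys. Rev. Lett. **78**, 3217 (1997); M. M. Wolf, D. Pérez-García, and G. Giedke, Phys. Rev. Lett. **98**, 130501 (2007).

[7] X. Ding *et al.*, arXiv:2311.08347.

[8] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994); N. J. Cerf, C. Adami, and P. G. Kwiat, Phys. Rev. A **57**, R1477 (1998).

[9] N. Yoran and B. Reznik, Phys. Rev. Lett. **91**, 037903 (2003).

[10] J. Joo, P. L. Knight, J. L. O'Brien, and T. Rudolph, arXiv:0707.4664; O. Lib and Y. Bromberg, arXiv:2309.10464.

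[11] S. Paesani *et al.*, arXiv:2105.02748; D. Bhatti and S. Barz, arXiv:2408.08473.

[12] D. W. Berry and A. I. Lvovsky, Phys. Rev. Lett. **105**, 203601 (2010).

[13] S. Chin, Y.-S. Kim, and M. Karczewski, npj Quantum Inf. **10**, 67 (2024).

[14] D. E. Browne and T. Rudolph, Phys. Rev. Lett. **95**, 010501 (2005).

[15] This is a form of gate teleportation: D. Gottesman and I. L. Chuang, Nature **402**, 390 (1999).

[16] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[17] D. T. Pegg, L. S. Phillips, and S. M. Barnett, Phys. Rev. Lett. **81**, 1604 (1998).

[18] E. T. Khabiboulline, J. Borregaard, K. De Greve, and M. D. Lukin, Phys. Rev. Lett. **123**, 070504 (2019).

[19] L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature **414**, 413 (2001).

[20] T. Morimae and S. Tamaki, arXiv:1901.01637; Quantum **4**, 329 (2020).

[21] R. Raussendorf, D. E. Browne, and H. J. Briegel, Phys. Rev. A **68**, 022312 (2003).

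[22] T. V. Kondra, R. Brinster, H. Kampermann, D. Bruß, and N. Wyderka, arXiv:2608.01308; see also M. M. Wilde, arXiv:2609.16608, for the pure-loss channel.
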